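\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\wtil}[1]{\widetilde{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[An elementary proof of Kida's formula for graphs]
{An elementary proof of Kida's formula for ramified coverings of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kataoka's analogue of Kida's formula compares the Iwasawa invariants of two $\Z_p$-towers of graphs, one of which is a possibly ramified Galois covering of the other of $p$-power degree.
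The existing proofs go through the Iwasawa modules formed by the Picard groups.
We give a short proof of the full statement that uses the matrix-tree theorem and a comparison of two determinants at a finite layer.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Classical Iwasawa theory}

Fix a prime $p$, and write $\ord_p$ for the valuation of $\ol{\Q}_p$ with $\ord_p(p) = 1$.
By a theorem of Iwasawa \cite{Iwa59}, the class number $h_n$ of the $n$-th layer of a $\Z_p$-extension of number fields satisfies $\ord_p(h_n) = \lambda n + \mu p^n + \nu$ for large $n$.
For the minus parts in cyclotomic $\Z_p$-extensions of CM-fields, Kida \cite{Kid80} determined how $\lambda$ changes in a $p$-extension when $\mu = 0$.
His answer has the shape of the Riemann--Hurwitz formula.
Sinnott \cite{Sin84} later derived it from congruences between $p$-adic $L$-functions.

\subsection{Iwasawa theory for graphs}

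For a finite connected graph $X$, the role of the class number is played by the number $\kappa(X)$ of spanning trees.
Let $X_{\infty}/X$ be a $\Z_p$-covering with connected layers
\[
X = X_0 \leftarrow X_1 \leftarrow X_2 \leftarrow \cdots
\]
(the definitions are in \S \ref{sec:prelim}).
Its Iwasawa invariants $\lambda = \lambda(X_{\infty}/X)$ and $\mu = \mu(X_{\infty}/X)$ are the unique non-negative integers such that
\begin{equation}\label{eq:ICNF}
\ord_p(\kappa(X_n)) = \lambda n + \mu p^n + \nu \qquad (n \gg 0)
\end{equation}
for some integer $\nu$.
Their existence is due to Gonet \cite{Gon22} and McGown--Valli\`eres \cite{MV24} for unramified coverings, and to Gambheera--Valli\`eres \cite{GV24} in general.

Ray--Valli\`eres \cite{RV} adapted Sinnott's method to prove Kida's formula for unramified coverings; see also \cite{Kat24} for a module-theoretic proof and \cite{AMT} for weighted graphs.
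The formula for ramified coverings was found and proved by Kataoka \cite{Kat25}, who then extended it to $\Z_p^d$-coverings \cite{Kat26}.

\subsection{Main theorem}\label{ss:main}

Let $G$ be a finite $p$-group, not necessarily abelian.
Suppose given a compatible system of connected $(\Z/p^n\Z \times G)$-coverings $\wtil{X}_n/X$ for $n \geq 0$, with arbitrary ramification.
Putting $X_n = G \backslash \wtil{X}_n$ and $\wtil{X} = \wtil{X}_0$, we get two $\Z_p$-coverings $X_{\infty}/X$ and $\wtil{X}_{\infty}/\wtil{X}$.
Our purpose is to give a simpler proof of the following result.

\begin{thm}[{Kataoka \cite[Theorem 1.1]{Kat25}}]\label{thm:main}
The following are equivalent.
\begin{itemize}
\item[(i)]
$\mu(\wtil{X}_{\infty}/\wtil{X}) = 0$.
\item[(ii)]
$\mu(X_{\infty}/X) = 0$, and
\begin{quote}
$(\star)$ \ $m_v(\wtil{X}_{\infty}/X_{\infty}) = 1$ for every $v \in V_X$ that is unramified in $X_{\infty}/X$.
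\end{quote}
\end{itemize}
Under these conditions,
\[
\lambda(\wtil{X}_{\infty}/\wtil{X}) + 1
= (\# G) (\lambda(X_{\infty}/X) + 1)
- \sum_{v \in V_X} n_v(\wtil{X}_{\infty}/X) (m_v(\wtil{X}_{\infty}/X_{\infty}) - 1).
\]
\end{thm}

In this statement $V_X$ is the vertex set of $X$.
The symbols $m_v(\wtil{X}_{\infty}/X_{\infty})$ and $n_v(\wtil{X}_{\infty}/X)$ stand for the limits, as $n \to \infty$, of the ramification index of $\wtil{X}_n/X_n$ above $v$ and of the number of vertices of $\wtil{X}_n$ above $v$.
A summand with $m_v(\wtil{X}_{\infty}/X_{\infty}) = 1$ is read as $0$, even if $n_v(\wtil{X}_{\infty}/X) = \infty$.

The proof runs as follows.
Fix a large $n$ and a faithful character of $\Z/p^n\Z$.
Let $D_n$ and $\wtil{D}_n$ be the determinants of the Laplacians of $X_n$ and $\wtil{X}_n$ on the eigenspaces of this character.
The matrix-tree theorem turns \eqref{eq:ICNF} into
\[
\ord_p(D_n) = \mu + \frac{\lambda + 1 - r}{p^n - p^{n-1}},
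\]
where $r$ is the number of vertices that ramify in $X_n/X_{n-1}$, and likewise for $\wtil{D}_n$.
Restriction to $G$-invariant functions shows that $D_n$ divides $\wtil{D}_n$, and that $pD_n$ does so if $(\star)$ fails.
This gives (i) $\Rightarrow$ (ii).
If $(\star)$ holds, then $\wtil{D}_n \equiv D_n^{\# G} \pmod p$, which gives the converse and the formula.

\begin{rem}
(1)
The proof in \cite{Kat25} realizes the towers by voltage graphs and presents the projective limits of their Picard groups as Iwasawa modules.
It then passes to quotients of projective dimension at most one and applies a freeness result over $\Z_p[G]$ from \cite{Kat24}.
The proof in \cite{Kat26} starts from the same modules and compares their characteristic ideals by means of the norm and augmentation maps of a group ring.
Both rely on the theorem that the invariants of these modules govern the growth of $\kappa(X_n)$.
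Here Picard groups and Iwasawa modules do not occur, so all these steps disappear.
Ihara $L$-functions and induction on $G$ are not needed either.
We use \eqref{eq:ICNF} only as the definition of $\lambda$ and $\mu$, and for completeness we also prove it in \S \ref{ss:ICNF}.

(2)
The individual ingredients have precedents.
The idea of deducing Kida's formula from a congruence is Sinnott's \cite{Sin84}, and it was brought to graphs in \cite{RV}.
The determinant of the Laplacian on the unramified vertices is used in \cite{GV24, Kat26}, and Proposition \ref{prop:compare} can be viewed as a finite-layer counterpart of the comparisons made in \cite[\S 4]{Kat25} and \cite[\S 5]{Kat26}.
Proposition \ref{prop:step} also follows from the product formulas for ramified abelian coverings of Vetluzhskikh--Zakharov \cite{VZ} and Gambheera--Valli\`eres \cite{GV25}; for the use of characteristic polynomials in unramified coverings, compare Cimasoni--Kassel \cite{CK}.
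Finally, triangularizing a $p$-group modulo $p$ is a standard device; see \cite{IMS} for congruences of the same kind in knot theory.
\end{rem}

\subsection{Organization of this paper}

Definitions and two counting lemmas are collected in \S \ref{sec:prelim}.
The determinants are studied in \S \ref{sec:det}, and Theorem \ref{thm:main} is deduced in \S \ref{sec:Kida}.
We illustrate the argument with wheel graphs in \S \ref{sec:eg}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs and Laplacians}

Graphs are finite and non-empty, and may have loops and multiple edges.
As in \cite{Ser80}, a graph $X$ has a vertex set $V_X$ and a set $\bE_X$ of directed edges; an edge $e$ runs from $s(e)$ to $t(e)$ and has an opposite $\ol{e} \neq e$.
By a \emph{function on $X$} we mean a map $\psi: V_X \to \ol{\Q}_p$.
The Laplacian acts on functions by
\[
(\cL_X \psi)(v) = \sum_{s(e) = v} \bigl( \psi(v) - \psi(t(e)) \bigr).
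\]
It is given by an integer matrix, kills the constants, and commutes with the automorphisms of $X$.
The only result that we quote from graph theory is the following.
Throughout, an empty determinant equals $1$.

\begin{thm}[{Matrix-tree theorem; see \cite[Theorem 5.6.8]{Sta99}}]\label{thm:MT}
Let $X$ be a connected graph and $v \in V_X$.
Deleting the row and the column of $v$ from $\cL_X$ leaves a matrix of determinant $\kappa(X)$.
\end{thm}

Loops cause no trouble here, as they affect neither $\cL_X$ nor $\kappa(X)$.

\subsection{Galois coverings of graphs}

\begin{defn}
Let $H$ be a finite group.
An \emph{$H$-covering} $Y/X$ is a morphism of graphs $f: Y \to X$ together with an action of $H$ on $Y$ over $X$ that is transitive on the fiber of each vertex and simply transitive on the fiber of each edge.
For $v \in V_X$, let $n_v(Y/X)$ be the number of vertices above $v$, and let the \emph{ramification index} $m_v(Y/X)$ be the order of the stabilizer of any one of them.
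Thus $m_v(Y/X) \, n_v(Y/X) = \# H$.
\end{defn}

For a normal subgroup $N$ of $H$, the quotient graph $N \backslash Y$ is an $H/N$-covering of $X$, and $Y$ is an $N$-covering of $N \backslash Y$.

The $H$-invariant functions on $Y$ are the functions $\psi \circ f$ with $\psi$ a function on $X$.
If $w$ lies above $v$, then every edge starting at $v$ has exactly $m_v(Y/X)$ lifts starting at $w$.
Hence
\begin{equation}\label{eq:pull}
\cL_Y(\psi \circ f) = (M_{Y/X} \cL_X \psi) \circ f,
\end{equation}
where $M_{Y/X}$ is the diagonal matrix with entries $m_v(Y/X)$, $v \in V_X$.

\subsection{Towers of coverings}\label{ss:towers}

Let $\Gamma_n = \langle \gamma \mid \gamma^{p^n} = 1 \rangle$.
For $n \geq 1$, let $C_n = \langle \gamma^{p^{n-1}} \rangle$ be its subgroup of order $p$.

\begin{defn}
A \emph{$\Z_p$-covering} $X_{\infty}/X$ is a sequence of connected $\Gamma_n$-coverings $X_n/X$ ($n \geq 0$) with $X_{n-1} = C_n \backslash X_n$ as $\Gamma_{n-1}$-coverings of $X$.
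A vertex $v \in V_X$ is \emph{unramified} in $X_{\infty}/X$ if $n_v(X_n/X) = p^n$ for all $n$, and \emph{ramified} otherwise.
We write $U \subset V_X$ for the set of unramified vertices.
\end{defn}

\begin{lem}\label{lem:fiber}
If $v \notin U$, then for $n \gg 0$ the number $n_v(X_n/X)$ is constant and $C_n$ fixes every vertex of $X_n$ above $v$.
\end{lem}

\begin{proof}
The fiber of $v$ in $X_n$ is a single $\gamma$-orbit, and for $k \leq n$ its quotient by $\gamma^{p^k}$ is the fiber in $X_k$.
So $n_v(X_k/X) = \min \{ n_v(X_n/X), p^k \}$.
Choosing $k$ with $n_v(X_k/X) < p^k$, we see that $n_v(X_n/X)$ is constant for $n \geq k$.
For $n > k$, the $C_n$-orbits above $v$ must therefore be single points.
\end{proof}

We denote the constant value by $n_v(X_{\infty}/X)$ and put
\[
r = \sum_{v \notin U} n_v(X_{\infty}/X).
\]
Then for $n \gg 0$ exactly $r$ vertices of $X_{n-1}$ have ramification index $p$ in $X_n/X_{n-1}$, and the others have index $1$.

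Now consider the setting of Theorem \ref{thm:main}, where compatibility means that $\wtil{X}_{n-1} = C_n \backslash \wtil{X}_n$ as $(\Gamma_{n-1} \times G)$-coverings of $X$.
Objects attached to $\wtil{X}_{\infty}/\wtil{X}$ will carry a tilde, as in $\wtil{\lambda}, \wtil{\mu}, \wtil{r}$.
The order of the stabilizer in $G$ of a vertex of $\wtil{X}_n$ above $v \in V_X$ depends only on $v$ and $n$.
It is a power of $p$, and it is non-increasing in $n$ because the maps $\wtil{X}_n \to \wtil{X}_{n-1}$ commute with $G$.
Its eventual value is $m_v(\wtil{X}_{\infty}/X_{\infty})$, which we abbreviate to $m_v$.

\begin{lem}\label{lem:count}
The vertices of $\wtil{X}$ that are ramified in $\wtil{X}_{\infty}/\wtil{X}$ are those above $V_X \setminus U$.
Moreover,
\[
(\# G) \, r - \wtil{r} = \sum_{v \notin U} n_v(\wtil{X}_{\infty}/X) (m_v - 1).
\]
\end{lem}

\begin{proof}
Let $w$ be a vertex of $\wtil{X}$ above $v \in V_X$.
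Counting the vertices of $\wtil{X}_n$ above $v$ through $\wtil{X}$ and through $X_n$, we get
\[
n_v(\wtil{X}/X) \, n_w(\wtil{X}_n/\wtil{X}) = n_v(\wtil{X}_n/X) = \frac{\# G}{m_v} \, n_v(X_n/X)
\qquad (n \gg 0).
\]
By Lemma \ref{lem:fiber}, a vertex is ramified exactly when its fibers have bounded size, so the first claim follows.
The same identities then give $\wtil{r} = \sum_{v \notin U} n_v(\wtil{X}_{\infty}/X)$ and $(\# G) \, r = \sum_{v \notin U} m_v \, n_v(\wtil{X}_{\infty}/X)$.
\end{proof}

\section{Determinants of Laplacians}\label{sec:det}

We compare $X_n$ with $X_{n-1}$ in \S \ref{ss:step}, and with $\wtil{X}_n$ in \S \ref{ss:compare}.

\subsection{Consecutive layers}\label{ss:step}

Let $X_{\infty}/X$ be a $\Z_p$-covering.
For a $p^n$-th root of unity $\zeta$, let $W_n(\zeta)$ be the space of functions $\psi$ on $X_n$ with $\psi(\gamma w) = \zeta \psi(w)$ for all vertices $w$.
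It is stable under $\cL_{X_n}$.
Fix a primitive $p^n$-th root of unity $\zeta_n$ and set
\[
W_n = W_n(\zeta_n),
\qquad
D_n = \det(\cL_{X_n} \mid W_n).
\]
As usual, $\varphi(p^n) = p^n - p^{n-1}$.

\begin{prop}\label{prop:step}
For $n \gg 0$, we have $D_n \neq 0$ and
\[
\ord_p(\kappa(X_n)) - \ord_p(\kappa(X_{n-1})) = r - 1 + \varphi(p^n) \ord_p(D_n).
\]
\end{prop}

\begin{proof}
The space of functions on $X_n$ is the direct sum of the $W_n(\zeta)$.
The summands with $\zeta^{p^{n-1}} = 1$ make up the $C_n$-invariant functions.
So \eqref{eq:pull}, with $M = M_{X_n/X_{n-1}}$, gives
\begin{equation}\label{eq:charpoly}
\det(x + \cL_{X_n}) = \det(x + M \cL_{X_{n-1}}) \prod_{\zeta} \det(x + \cL_{X_n} \mid W_n(\zeta)),
\end{equation}
where $\zeta$ runs over the primitive $p^n$-th roots of unity.

For a square matrix $A$, the coefficient of $x$ in $\det(x + A)$ is the sum of the minors obtained by deleting a row and the corresponding column.
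By Theorem \ref{thm:MT}, this sum is $(\# V_{X_n}) \kappa(X_n)$ for $A = \cL_{X_n}$.
For $A = M \cL_{X_{n-1}}$ it is
\[
\sum_{z \in V_{X_{n-1}}} \frac{\det M}{m_z(X_n/X_{n-1})} \, \kappa(X_{n-1})
= p^{r-1} (\# V_{X_n}) \kappa(X_{n-1}),
\]
since $\det M = p^r$ and there are $p/m_z(X_n/X_{n-1})$ vertices above $z$.
As $\det(M \cL_{X_{n-1}}) = 0$, comparing the coefficients of $x$ in \eqref{eq:charpoly} yields
\[
\kappa(X_n) = p^{r-1} \kappa(X_{n-1}) \prod_{\zeta} \det(\cL_{X_n} \mid W_n(\zeta)).
\]
The $\varphi(p^n)$ roots $\zeta$ are conjugate over $\Q_p$, and $\cL_{X_n}$ has integer entries.
Hence every factor of the product is conjugate to $D_n$ over $\Q_p$ and has the same valuation.
The factors are non-zero because $\kappa(X_n) \neq 0$.
\end{proof}

We will use the following coordinates on $W_n$ for $n \gg 0$.
Since $\zeta_n^{p^{n-1}} \neq 1$, a function in $W_n$ vanishes at every vertex fixed by $C_n$.
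By Lemma \ref{lem:fiber}, it thus vanishes above $V_X \setminus U$.
Above each $v \in U$, the group $\Gamma_n$ acts simply transitively.
Choosing a vertex $v_n$ of $X_n$ above each $v \in U$, we therefore obtain an isomorphism
\begin{equation}\label{eq:coord}
W_n \simeq \ol{\Q}_p^{\, U},
\qquad
\psi \mapsto (\psi(v_n))_{v \in U}.
\end{equation}

\subsection{Coverings of $p$-power degree}\label{ss:compare}

In the setting of Theorem \ref{thm:main}, let $\wtil{W}_n$ and $\wtil{D}_n$ be the eigenspace and the determinant attached to $\wtil{X}_{\infty}/\wtil{X}$, using the same $\zeta_n$.

\begin{prop}\label{prop:compare}
For $n \gg 0$, the following hold.
\begin{itemize}
\item[(1)]
$\ord_p(\wtil{D}_n) \geq \ord_p(D_n) + \sum_{v \in U} \ord_p(m_v)$.
\item[(2)]
Under $(\star)$, we have $\wtil{D}_n \equiv D_n^{\# G} \pmod{p \Z[\zeta_n]}$.
\end{itemize}
\end{prop}

\begin{proof}
(1)
The subspace $\wtil{W}_n^G$ of $G$-invariant functions in $\wtil{W}_n$ is identified with $W_n$.
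By \eqref{eq:pull}, $\cL_{\wtil{X}_n}$ acts on it as $M_{\wtil{X}_n/X_n} \cL_{X_n}$, and $M_{\wtil{X}_n/X_n}$ multiplies the $v$-th coordinate in \eqref{eq:coord} by $m_v$.
Thus
\begin{equation}\label{eq:inv}
\det(\cL_{\wtil{X}_n} \mid \wtil{W}_n^G) = D_n \prod_{v \in U} m_v.
\end{equation}
Now $\wtil{D}_n$ is this number times the determinant on $\wtil{W}_n/\wtil{W}_n^G$.
The latter is a product of eigenvalues of the integer matrix $\cL_{\wtil{X}_n}$, so its valuation is non-negative.

(2)
By Lemmas \ref{lem:fiber} and \ref{lem:count}, the functions in $\wtil{W}_n$ vanish above $V_X \setminus U$.
By $(\star)$, the group $\Gamma_n \times G$ acts simply transitively on the vertices of $\wtil{X}_n$ above each $v \in U$; pick one of them and call it $\wtil{v}$.
Then the vectors
\[
\psi_g = (\psi(g \wtil{v}))_{v \in U} \qquad (g \in G)
\]
form a system of coordinates for $\psi \in \wtil{W}_n$, and each value of $\psi$ is either $0$ or a coordinate times a power of $\zeta_n$.
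Hence $(\cL_{\wtil{X}_n} \psi)_1 = \sum_{h \in G} A_h \psi_h$ for certain $U \times U$ matrices $A_h$ over $\Z[\zeta_n]$ that do not depend on $\psi$.
Applying this to the function $w \mapsto \psi(gw)$, which also lies in $\wtil{W}_n$, we find
\[
(\cL_{\wtil{X}_n} \psi)_g = \sum_{h \in G} A_h \psi_{gh}.
\]
So the matrix of $\cL_{\wtil{X}_n}$ on $\wtil{W}_n$ is $\sum_h \rho(h) \otimes A_h$, where $\rho$ is the right regular representation of $G$.
On $\wtil{W}_n^G$, where all the $\psi_g$ are equal, the matrix is $\sum_h A_h$.
By \eqref{eq:inv} and $(\star)$, we get $\det(\sum_h A_h) = D_n$.

The upper triangular matrices with diagonal entries $1$ form a Sylow $p$-subgroup of $\GL_{\# G}(\F_p)$.
Since $G$ is a $p$-group, a single change of basis over $\F_p$ brings all the $\rho(h)$ to this form.
Over $\Z[\zeta_n]/p\Z[\zeta_n]$, it makes $\sum_h \rho(h) \otimes A_h$ block upper triangular, with each of the $\# G$ diagonal blocks equal to $\sum_h A_h$.
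Taking determinants proves (2).
\end{proof}

\section{Kida's formula}\label{sec:Kida}

\subsection{Iwasawa class number formula}\label{ss:ICNF}

The statement of Theorem \ref{thm:main} presupposes that $\lambda$ and $\mu$ exist, and a reader who grants this may go directly to \S \ref{ss:proof}.
We show how the existence follows from Proposition \ref{prop:step} by the usual power series argument (cf.~\cite{MV24, GV25}).

\begin{thm}[{Gambheera--Valli\`eres \cite[Theorem A]{GV24}}]
For every $\Z_p$-covering $X_{\infty}/X$, there are integers $\lambda \geq 0$, $\mu \geq 0$, and $\nu$ satisfying \eqref{eq:ICNF}.
\end{thm}

\begin{proof}
Choose the vertices $v_n$ in \eqref{eq:coord} compatibly in $n$.
An edge $e$ from $u \in U$ to $v \in U$ has a unique lift starting at $u_n$, and this lift ends at $\gamma^{a_n(e)} v_n$ for a unique $a_n(e) \in \Z/p^n\Z$.
By uniqueness, the $a_n(e)$ define an element $a(e) \in \Z_p$.
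Writing $\cL_{X_n}$ in the coordinates \eqref{eq:coord}, we obtain $D_n = F(\zeta_n - 1)$ for $n \gg 0$, where
\[
F(T) = \det \Bigl( \deg(u) \delta_{uv} - \sum_{s(e) = u, \ t(e) = v} (1 + T)^{a(e)} \Bigr)_{u, v \in U} \in \Z_p[[T]]
\]
and $\deg(u)$ counts the edges starting at $u$.
In particular $F \neq 0$.
Write $F = p^{\mu} \sum_i b_i T^i$ with $b_i \in \Z_p$ not all divisible by $p$, and let $b_l$ be the first unit coefficient.
Since $\ord_p(\zeta_n - 1) = 1/\varphi(p^n)$, the $l$-th term of $F(\zeta_n - 1)$ has strictly smallest valuation once $\varphi(p^n) > l$.
So $\ord_p(D_n) = \mu + l/\varphi(p^n)$ for $n \gg 0$.
Summing Proposition \ref{prop:step} over $n$ gives \eqref{eq:ICNF} with $\lambda = l + r - 1$.
This is non-negative, because $r = 0$ implies $F(0) = \det \cL_X = 0$ and hence $l \geq 1$.
\end{proof}

\subsection{Kida's formula}\label{ss:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
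By \eqref{eq:ICNF}, the left-hand side in Proposition \ref{prop:step} equals $\lambda + \mu \varphi(p^n)$ for $n \gg 0$.
Applying this to both towers, we obtain
\begin{equation}\label{eq:val}
\ord_p(D_n) = \mu + \frac{\lambda + 1 - r}{\varphi(p^n)},
\qquad
\ord_p(\wtil{D}_n) = \wtil{\mu} + \frac{\wtil{\lambda} + 1 - \wtil{r}}{\varphi(p^n)}
\qquad (n \gg 0).
\end{equation}
Letting $n \to \infty$ in Proposition \ref{prop:compare}(1) gives
\[
\wtil{\mu} \geq \mu + \sum_{v \in U} \ord_p(m_v).
\]
As $\mu \geq 0$ and each $m_v$ is a power of $p$, this shows that (i) implies (ii).

Assume (ii).
By \eqref{eq:val}, we have $\ord_p(D_n^{\# G}) < 1$ for $n \gg 0$.
The congruence in Proposition \ref{prop:compare}(2) then forces $\ord_p(\wtil{D}_n) = (\# G) \ord_p(D_n)$, that is,
\[
\wtil{\mu} \, \varphi(p^n) + \wtil{\lambda} + 1 - \wtil{r} = (\# G)(\lambda + 1 - r)
\qquad (n \gg 0).
\]
The right-hand side does not depend on $n$, so $\wtil{\mu} = 0$, which is (i).
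By Lemma \ref{lem:count}, the remaining equality reads
\[
\wtil{\lambda} + 1 = (\# G)(\lambda + 1) - \sum_{v \notin U} n_v(\wtil{X}_{\infty}/X)(m_v - 1).
\]
This is the asserted formula, since the summands with $v \in U$ are $0$ by $(\star)$.
\end{proof}

\section{Examples}\label{sec:eg}

Take $p = 2$ and $G = \{1, g\}$.
Let $X$ have two vertices $u$ and $v$, a loop at $u$, and two edges joining $u$ to $v$.
Let $X_n$ be the wheel with doubled spokes: its vertices are a hub above $v$ and the elements of $\Gamma_n$ above $u$, and for each $y \in \Gamma_n$ there are one edge from $y$ to $\gamma y$ and two edges from $y$ to the hub.
Then $U = \{u\}$, $r = 1$, and
\[
D_n = 4 - c_n, \qquad c_n = \zeta_n + \zeta_n^{-1}.
\]
Since $\ord_2(c_n) = 2/\varphi(2^n)$ for $n \geq 3$, we read off $\mu = 0$ and $\lambda = 2$ from \eqref{eq:val}.
Here are two choices of $\wtil{X}_n$, both with $\wtil{r} = 1$.

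\begin{itemize}
\item[(a)]
Repeat the construction of $X_n$ with $\Gamma_n \times G$ and $\gamma g$ in place of $\Gamma_n$ and $\gamma$.
Then $m_u = 1$ and $m_v = 2$, so $(\star)$ holds.
We find $\wtil{D}_n = (4 - c_n)(4 + c_n) \equiv D_n^2 \pmod 2$, whence $\wtil{\mu} = 0$ and $\wtil{\lambda} = 4$.
Theorem \ref{thm:main} becomes $4 + 1 = 2 \cdot (2 + 1) - 1 \cdot (2 - 1)$.
\item[(b)]
Double every edge of $X_n$, and let $g$ fix the vertices and exchange the two copies of each edge.
Then $m_u = 2$, so $(\star)$ fails.
Now $\wtil{D}_n = 2 D_n$, so equality holds in Proposition \ref{prop:compare}(1) and $\wtil{\mu} = 1$.
\end{itemize}

\end{document}
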